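\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
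\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Holography for Gravitating Forms]{Holography for Gravitating Forms via Changes of Topology in the Bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein equations with negative cosmological constant, coupled to massless differential forms, with data prescribed at conformal infinity. For each boundary dimension $n\geq3$ we find an integer $N$ such that the system with $N$ field strengths of degree $n$ has a smooth global solution for \emph{every} conformal structure on the boundary of \emph{every} compact oriented $(n+1)$-manifold. No smallness, symmetry or Yamabe condition is imposed, and the forms have no boundary sources. The bulk is the given manifold, summed with copies of real projective space. For even $n$ the forms are twisted by a flat line bundle. The main tools are (i) Nash's embedding theorem, which produces solutions with a smooth distribution of charge, and (ii) a gluing theorem, which exchanges that charge for flux through a large number of Giddings--Strominger necks. The solutions approximate, on compact sets and away from the necks, any metric with $\Ric<-ng$.
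\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolic space $\mathbb H^{n+1}$ is an Einstein manifold whose boundary at infinity is the conformal sphere. Holography asks for curved versions of this picture. Let $M$ be a compact manifold of dimension $d:=n+1$, with interior $M^+$, boundary $\Sigma$ and defining function $r$. A Riemannian metric $g$ on $M^+$ is \emph{conformally compact} if $r^2g$ extends to a metric on $M$. The conformal class $c_\Sigma$ that it induces on $\Sigma$ is its \emph{conformal infinity}. If also $\Ric=-ng$, the metric is \emph{Poincar\'e--Einstein (PE)}.

Given a PE structure, field equations in the bulk encode conformal geometry on the boundary. Gover, Latini and Waldron \cite{GLW} developed this for differential forms, solving the higher form Proca and Maxwell boundary problems to all orders. Their bulk metric is given in advance and does not respond to the forms. In the AdS/CFT correspondence only the boundary data are given, and the metric and forms must be found together. So the first question is whether there is any bulk at all.

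For the vacuum equations, formal solutions always exist \cite{FG}, and so do solutions on a collar \cite{GSz}. Global solutions exist for data near the round sphere, or near the conformal infinity of a non-degenerate PE metric \cite{GL,Biq,Lee}. Following work of Anderson \cite{And} and Chang--Ge \cite{CG}, it was recently shown that every class of positive Yamabe type on $S^3$ is filled by a PE metric on the ball \cite{Lor,MWYZ}. There are also obstructions. A PE manifold with a boundary component of positive type has connected boundary \cite{WY}, and some classes on $S^7$ have no filling on the ball \cite{GH}. We know of no global existence theorem, with or without matter, that covers all conformal classes on even one manifold of dimension $n\geq 3$.

In this Article we prove such a theorem for gravity coupled to forms. The fields are a metric and $n$-forms $H^1,\dots,H^N$, with the usual Lagrangian $-\mathrm{Scal}-n(n-1)+\sum_I|H^I|^2$. In four bulk dimensions the $H^I$ are Kalb--Ramond (axion) field strengths. The field equations are
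\begin{equation}\label{system}
dH^I=0=\delta H^I,\qquad
\Ric_{ab}+n\,g_{ab}=\sum_{I=1}^N\Big(\langle\iota_aH^I,\iota_bH^I\rangle-|H^I|^2g_{ab}\Big).
\end{equation}
As in \cite{GLW}, the forms have two possible behaviours at infinity. The first, $|H|\sim r$, describes a boundary source. The second, $|H|\sim r^n$, is square integrable. We allow only the second, so the boundary data are exactly those of the vacuum problem.

\begin{problem}\label{main}
Given $(\Sigma,c_\Sigma)$, find a smooth solution of \eqref{system} such that $g$ is conformally compact with conformal infinity $c_\Sigma$ and each $H^I$ is square integrable.
\end{problem}

\begin{theorem}\label{BIG}
For each $n\geq3$ there is an integer $N=N(n)$ with the following property. Let $M$ be a compact, connected, oriented $d$-manifold with boundary $\Sigma\neq\emptyset$, and let $c_\Sigma$ be any smooth conformal class on $\Sigma$. Then, for some $k$, Problem~\ref{main} has a solution on
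\[
M_k:=M\,\#\,k\,\mathbb{RP}^{d},
\]
with $r^2g\in C^2(M_k)$ and $|H^I|=O(r^{n-1/2})$. For $n$ odd the $H^I$ are ordinary forms. For $n$ even they take values in the flat real line bundle which is trivial over the summand $M$ and non-trivial over each other summand.

Moreover, suppose that $g'$ is a metric with $\Ric^{g'}<-ng'$ near a compact set $Z\subset M^+$, and let $\epsilon>0$. Then we may arrange that $|g-g'|<\epsilon$ on $Z$, outside finitely many balls of total volume less than $\epsilon$.
\end{theorem}

The theory is fixed before the data are chosen, since $N$ depends only on $n$. For example, a single four-dimensional theory fills every conformal class on every closed oriented $3$-manifold, connected or not. The last assertion is close to optimal, because \eqref{system} forces $\Ric\leq-ng$.

The Theorem does not settle the vacuum problem, and our $N$ is large. We do not quantise the fluxes of the $H^I$. Also $M_k$ is non-orientable for $n$ odd, and the forms are twisted for $n$ even. A double cover removes both features but doubles the boundary. We do not know how to remove them without doing so.

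The steps of the proof are as follows.
\begin{itemize}
\item In Section~\ref{gauge} we allow the forms a charge density and fix the gauge. The gauge one-form then obeys an equation of Proca type with positive mass, see Lemma~\ref{bianchi}.

\vspace{1mm}
\item In Section~\ref{neck} we study a $\mathbb Z_2$ quotient of the Giddings--Strominger wormhole \cite{GS}. From far away it looks like a massless point charge. Proposition~\ref{linear} shows that the only obstruction to gluing it in is the force on that charge.

\vspace{1mm}
\item In Section~\ref{macro} we solve the boundary problem with a smooth, compactly supported charge density, see Theorem~\ref{smooth}. In dual variables the Einstein equation says that a map to $\R^N$ is isometric for the tensor $-(\Ric+ng)$. Lohkamp's work \cite{Loh1,Loh2} makes this tensor positive, and Nash's theorem \cite{Nash} supplies the map. By the Bianchi identity, the resulting charge feels no force.

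\vspace{1mm}
\item In Section~\ref{gluing} we replace the charge by many small necks.
\end{itemize}

Solving a geometric equation after sufficiently many connected sums is an idea of Taubes \cite{Tau}. The picture of a gas of axion wormholes goes back to \cite{GS,Col}. Symmetric axion wormholes with hyperbolic ends are well known, see \cite{GuS,LSV}. Our necks have the critical size of Cioranescu and Murat \cite{CM}, and the approximation statement is in the spirit of Burnett's conjecture on weak limits in general relativity \cite{Bur}.

\section{Einstein equations for forms and gauge fixing}\label{gauge}

Here we fix conventions, introduce the enlarged system used throughout, and recall the linear theory at infinity.

\subsection{Conventions}
We put $m:=n-1$. We write $\Delta=\nabla^a\nabla_a$, while $\Delta_H$ and $\Delta_L$ are the Hodge and Lichnerowicz Laplacians, with leading term $-\Delta$. The symmetrised derivative of a one-form is $\delta^*\omega$, and $Bh:=\dv h-\frac12d\tr h$. Thus
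\[
B\Ric=0,\qquad B\delta^*=\tfrac12(\Delta+\Ric)=-\tfrac12\Delta_H+\Ric .
\]
A dot denotes the Euclidean inner product. For an $\R^N$-valued function we put $d\Phi^2:=\sum_Id\Phi^I\otimes d\Phi^I$, so that $B(d\Phi^2)=\Delta\Phi\cdot d\Phi$. We enlarge $N$ by appending zero components without comment.

Locally $*H^I=d\Phi^I$, and \eqref{system} becomes
\begin{equation}\label{dual}
\Ric+ng+d\Phi^2=0,\qquad\Delta\Phi=0 .
\end{equation}
These equations make sense when $\Phi$ is defined only up to sign and additive constants. Then $d\Phi$ is a closed one-form with values in a flat line bundle, tensored with $\R^N$.

\subsection{Charges and the Bianchi identity}
Where $\Phi$ is an immersion, let $\Pi$ be the orthogonal projection of $\R^N$ onto its normal space. For a one-form $\gamma$, let $\Theta\gamma\in\R^N$ be the tangent vector with $\Theta\gamma\cdot d\Phi=\gamma$.

\begin{definition}
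Let $G$ be a symmetric two-tensor and $J$ an $\R^N$-valued function, both supported where $\Phi$ is an immersion. We call $(G,J)$ the \emph{external data}, and set
\begin{align*}
\cE(g,\Phi)&:=\big(\Ric+ng+d\Phi^2+G,\ \ \Delta\Phi-\Pi J+\Theta BG\big),\\
\cG\omega&:=\big(\delta^*\omega,\ \ -d\Phi(\omega)-\Theta\,G(\omega)\big),\\
\cB(E,s)&:=BE-s\cdot d\Phi .
\end{align*}
Given a reference metric $g_0$, put $\omega(g):=-B_{g_0}g$ and $\cF(g,\Phi):=\cE(g,\Phi)+\cG\omega(g)$.
\end{definition}

For zero data, $\cE=0$ is \eqref{dual}. For $g$ near $g_0$ the operator $\cF$ is elliptic, by DeTurck's device as used in \cite{GL,Biq}. The formul\ae\ above give the following.

\begin{lemma}\label{bianchi}
Let $\cE_1$ be the first component of $\cE$. Then $\cB\cE=0$ and
\[
\cB\cG\omega=T\omega:=B\delta^*\omega+(d\Phi^2+G)(\omega)=-\tfrac12(\Delta_H+2n)\omega+\cE_1(\omega).
\]
\end{lemma}

By approximation, these identities hold weakly for fields of class $W^{2,p}_{\rm loc}$ with $p>d$. The operator $T$ is formally self-adjoint.

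\subsection{Weighted spaces}\label{spaces}
Fix
\[
p:=4n,\qquad\alpha:=1-d/p,\qquad\mu:=n-\tfrac12 .
\]
On an asymptotically hyperbolic manifold let $W^{j}_s:=r^sW^{j,p}$. Then $W^2_\mu\subset r^\mu C^{1,\alpha}$ and $W^0_{\mu-1}\subset L^2$. We use the following results of Lee \cite{Lee}.

The operators $\Delta$ and $\Delta_L+2n$ have indicial radius $R=\frac n2$, and $\Delta_H+2n$ on one-forms has $R=\frac n2+1$. Each is Fredholm of index zero on $r^sW^{2,q}$ when $|s+\frac nq-\frac n2|<R$, and on $r^sC^{2,\alpha}$ when $|s-\frac n2|<R$. A solution in one of these spaces lies in any other for which the right hand side has the corresponding decay. In particular $\Delta$ and $\Delta_H+2n$ are isomorphisms on these spaces.

\section{The neck}\label{neck}

In this Section the cosmological term $ng$ is absent, so $T=-\frac12\Delta_H$ on solutions.

\subsection{The model}
The Giddings--Strominger wormhole is the following solution of $\Ric+d\chi^2=0=\Delta\chi$ on $\R\times S^n$:
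\[
g_\cN=R^2(d\tau^2+g_S),\qquad R^m=2\cosh m\tau,\qquad\chi=\sqrt{n/m}\,\arctan\sinh m\tau .
\]
The free involution $(\tau,x)\mapsto(-\tau,-x)$ preserves $g_\cN$ and reverses the sign of $\chi$. The \emph{neck} $\cN$ is the quotient, which is $\mathbb{RP}^d$ minus a point. On the cover, tensors will always be even and scalar fields odd. In the coordinates $z=e^\tau x$, with $\rho:=|z|\geq1$,
\begin{equation}\label{asym}
g_\cN=(1+\rho^{-2m})^{2/m}dz^2,\qquad\chi=\chi_\infty-c_0\rho^{-m}+O(\rho^{-3m}),\qquad c_0=2\sqrt{n/m}.
\end{equation}
Fix a cutoff $\kappa(\rho)$ which vanishes for $\rho\leq2$ and equals $1$ for $\rho\geq3$.

Let $[f]_{j,\rho}$ be the sum, over $i\leq j$, of $\rho^i$ times the $L^p$ mean of $\nabla^if$ on $\{\rho\leq|z|\leq2\rho\}$. Put $\|f\|_{j,s}:=\sup_\rho\rho^s[f]_{j,\rho}$, and fix the weight
\[
\nu:=m-1\geq1 .
\]
Let $\cX$ be the space of pairs $u=(h,\phi)$ with $\|h\|_{2,\nu}+\|\phi-b\chi\|_{2,\nu}+|b|<\infty$ for some constant $b$. Let $\cY$ be the space of pairs with $\|\cdot\|_{0,\nu+2}<\infty$.

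Since $0<\nu<m$, the standard theory of asymptotically flat manifolds (\emph{cf.}\ \cite{Bar}) shows that $\Delta$ is an isomorphism from weight $\nu$ to weight $\nu+2$, on tensors and on odd functions. In particular there is an odd harmonic $\R^d$-valued function $\hat z$ with $\|\hat z-\kappa z\|_{2,\nu}<\infty$.

\subsection{The linearised problem}
With reference metric $g_\cN$, the linearisation of $\cF$ at the neck is
\[
\cL(h,\phi)=\big(\tfrac12\Delta_Lh+2\,d\chi\odot d\phi,\ \ \Delta\phi-\langle h,\nabla^2\chi\rangle\big).
\]

\begin{proposition}\label{linear}
{\rm(i)} The map $\cX\oplus\R^d\to\cY$ given by $(u,w)\mapsto\cL\big(u+(0,w\cdot\hat z)\big)$ is onto and has finite dimensional kernel.

{\rm(ii)} If $\cL\big(u+(0,w\cdot\hat z)\big)=-\cG(\kappa\varpi)$ for a constant one-form $\varpi$, then $w=0$.
\end{proposition}

The vector $w$ is an external field acting on the neck. Part (ii) says that the gauge term exerts no force.

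\begin{proof}
We begin with (ii). By Lemma~\ref{bianchi}, $\omega:=\kappa\varpi-Bh$ satisfies $\Delta_H\omega=0$. So $\dv\omega$ is a decaying harmonic function, and vanishes. Put $\chi_0=-c_0\rho^{-m}$ and let $\Delta_0$ be the flat Laplacian. For large $\rho$ the first equation reads $\Delta_0h=4\,d\chi_0\odot w+O(\rho^{-d-1})$. Hence $h=4\,df\odot w+O(\rho^{-m})$, where $f$ is a multiple of $\rho^{2-m}$ (of $\log\rho$ if $m=2$) with $\Delta_0f=\chi_0$. This expansion may be differentiated. It gives $Bh=2\chi_0w+O(\rho^{1-d})$, and so
\[
0=\dv\omega=-2\,w\cdot\nabla\chi_0+O(\rho^{-d}).
\]
Therefore $w=0$.

Now consider (i). On pairs with $b=0$ and $w=0$, the operator is a compact perturbation of an isomorphism. So the map has index $d+1$, and it suffices to bound the dimension of its kernel by $d+1$.

Let $(h,\phi)$ lie in the kernel; by (ii), $w=0$. The one-form $Bh=O(\rho^{-m})$ is harmonic, so it is closed and coclosed by integration by parts. As $b_1(\cN)=0$, it is the differential of a harmonic function with a limit at infinity. Thus $Bh=0$, and $(h,\phi)$ solves the linearised equations without gauge terms.

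We claim that, on a subspace of codimension at most one in the kernel,
\begin{equation}\label{pure}
h=\pounds_\xi g_\cN\quad\text{with}\quad|\xi|=O(1+\log\rho).
\end{equation}
Suppose that this holds. We may average $\xi$ over the involution. The Einstein equation gives $d\chi\odot d(\phi-\xi\chi)=0$, so $\phi=\xi\chi$ because both are odd. Also $Bh=0$ gives $(\Delta+\Ric)\xi=0$, so $\xi$ tends to a constant vector. Since $\Ric\leq0$, that vector determines $\xi$, by the maximum principle. The subspace therefore has dimension at most $d$, as required.

To prove the claim we separate variables on $S^n$. The calculation is the usual one for cosmological perturbations; for the wormhole compare \cite{LSS,HM,MM}. The three types of harmonics below decouple. Write $\lambda:=R'/R=\tanh m\tau$. The coefficients of $R^{-2}h$, and their derivatives, are $O(e^{-\nu|\tau|})$.

\emph{Tensor harmonics.} Let $h=R^2f(\tau)Y$, with $Y$ transverse and trace-free and $-\Delta_SY=\ell Y$, $\ell\geq0$. Then $f''+m\lambda f'=(\ell+2)f$. So $f=0$ by the maximum principle.

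\emph{Vector harmonics.} Let $h=R^2(2f\,d\tau\odot V+f_1\pounds_Vg_S)$, with $V$ a coclosed eigenform. Subtracting $\pounds_{f_1V}g_\cN$, we may take $f_1=0$. The Codazzi equation gives $f\dv_S\pounds_Vg_S=0$. So either $f=0$, or $V$ is Killing. In the second case $f$ is odd, so it has a primitive $F$ decaying at both ends, and $h=\pounds_{FV}g_\cN$.

\emph{Scalar harmonics.} Let $Y$ have degree $\ell$, and let
\[
h=2R^2\big(AY\,d\tau^2+P\,d\tau\odot dY-UY\,g_S+Q\,\nabla_S^2Y\big).
\]
When $P=Q=0$, the tangential part of the Einstein equation is
\begin{equation}\label{tang}
\big((n-2)U-A\big)\nabla_S^2Y+\Big(U''+(2n-1)\lambda U'+\lambda A'+2m(U+A)-\ell(\ell+m)U\Big)Yg_S=0 .
\end{equation}

If $\ell\geq2$, a bounded vector field removes $P$ and $Q$ and preserves the decay of $A$ and $U$. Then \eqref{tang} gives $A=(n-2)U$, and $f:=U\cosh^2m\tau$ satisfies
\[
f''-m\lambda f'=\ell(\ell+m)f .
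\]
At each end, solutions behave like $e^{(\ell+m)|\tau|}$ or $e^{-\ell|\tau|}$. Since $f=O(e^{(m+1)|\tau|})$, it decays at both ends. So $f=0$ by the maximum principle.

If $\ell=1$, we may take $Q=0$. Since $\chi'\neq0$, a vector field $\xi=f_1Y\partial_\tau+f_2\nabla_SY$ removes $\phi$ and $U$. The slices of constant $\tau$ are then round and umbilic, with principal curvature $(\lambda+PY)/R(1+AY)$ to first order. The Codazzi and Gauss equations give $P=\lambda A$ and $A=\lambda P$. Since $|\lambda|<1$, both vanish, and the original $h$ is $\pounds_\xi g_\cN$. Its coefficients satisfy $(Rf_1)'=RA=O(1)$ and $f_2=U+\lambda f_1$. This gives the bound in \eqref{pure}.

If $\ell=0$, we remove $A$ by $f_1\partial_\tau$, where $(Rf_1)'=RA$ and $f_1(0)=0$. This field obeys the bound in \eqref{pure}. Then $U$ is an even solution of the second order equation \eqref{tang}, so it vanishes if $U(0)=0$. This is one linear condition, and the claim follows.
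\end{proof}

\begin{remark}\label{flavours}
For a unit vector $e\in\R^N$, the pair $(g_\cN,e\chi)$ is a solution with $N$ fields. Its linearisation $\cL_e$ acts as $\cL$ on $(h,e\cdot\phi)$, and as $\Delta$ on the components of $\phi$ orthogonal to $e$. So $(u,w)\mapsto\cL_e\big(u+(0,(w\cdot\hat z)e)\big)$ has a bounded right inverse $\cR_e$, continuous in $e$, and (ii) still holds. We normalise $\cR_e$ by finitely many compactly supported linear conditions. It is then continuous on bounded sets for local weak convergence.
\end{remark}

\section{The boundary problem with a smooth charge density}\label{macro}

We now treat a relaxed form of Problem~\ref{main} on $M$ itself.

\begin{problem}\label{relaxed}
Find $g$ with conformal infinity $c_\Sigma$, and a decaying map $\Phi:M^+\to\R^N$, such that $\Ric+ng+d\Phi^2=0$ and $\Delta\Phi$ has compact support.
\end{problem}

In Section~\ref{approx} we build a solution with rapidly decaying external data. In Section~\ref{coker} we study its linearisation. In Section~\ref{exact} we cut the data off and express $G$ by further fields.

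\subsection{A solution with external data}\label{approx}

\begin{lemma}\label{formal}
Near $\Sigma$ there are a polyhomogeneous metric $g_f$ with conformal infinity $c_\Sigma$, and a map $\Psi_f=O(r^n)$ to $\R^{2n+1}$, which solve \eqref{dual} modulo $O(r^\infty)$ and satisfy $d\Psi_f^2\geq c\,r^{2n+2}g_f$ for some $c>0$.
\end{lemma}

\begin{proof}
Fefferman and Graham \cite[Theorem 4.8]{FG} construct $g_E=r^{-2}(dr^2+\gamma_r)$, with $\gamma_0\in c_\Sigma$ and $\Ric+ng_E=O(r^\infty)$. For $n$ even this requires a trace-free tensor, the free coefficient of $r^n$, whose divergence is a certain natural one-form $D$. Such a tensor exists if $D$ is orthogonal to the conformal Killing fields. On a round sphere we use the hyperbolic metric instead. On any other component, the Ferrand--Obata theorem \cite{Fer} lets us choose $\gamma_0$ so that all conformal Killing fields are Killing. With the free coefficient set to zero, these fields preserve $\gamma_r$ to order $n$, and $D$ is a multiple of the leading term of $\dv_{\gamma_r}(\gamma_r'-(\tr\gamma_r')\gamma_r)$. Integration by parts gives the orthogonality.

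Let $\iota:\Sigma\to S^{2n}$ be an immersion. Use $g_E$ as reference metric, and solve $\cF=O(r^\infty)$ term by term, starting from $(g_E,r^n\iota)$. Each indicial equation can be solved by a polynomial in $\log r$. Up to logarithms, $g_f-g_E$ and $\omega:=\omega(g_f)$ are $O(r^{2n})$. By Lemma~\ref{bianchi},
\[
(\Delta_H+2n)\omega=-2(\delta^*\omega)(\omega)+O(r^\infty).
\]
The indicial roots of $\Delta_H+2n$ are $-1$, $n+1$ and $\frac12(n\pm\sqrt{n^2+8n})$, all less than $2n$. So $\omega=O(r^\infty)$. The lower bound follows from the leading term $r^n\iota$.
\end{proof}

From now on $L$ is a large integer, to be fixed in terms of $n$ alone.

\begin{proposition}\label{background}
There are a metric $g_0$ on $M^+$ with conformal infinity $c_\Sigma$, equal to $g'$ near $Z$, and an immersion $\Psi_0=O(r^n)$ into $\R^{4n+3}$, such that $d\Psi_0^2\geq c\,r^{2n+2}g_0$ and
\[
G_0:=-(\Ric^{g_0}+ng_0+d\Psi_0^2)>0 .
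\]
Both $G_0$ and $J_0:=\Delta\Psi_0$ are $O(r^L)$ with all derivatives. For the data $(G_0,J_0)$ we have $\cE(g_0,\Psi_0)=0$.
\end{proposition}

\begin{proof}
On $\{r\leq2r_0\}$ put $g_0=e^{2f}g_f$ with $f=r_0^n(r/r_0)^L$. As $r_0\to0$,
\[
\nabla^2f=f\Big(L^2\,\frac{dr^2}{r^2}-L\Big(g_f-\frac{dr^2}{r^2}\Big)+o(1)\Big).
\]
The formula for a conformal change of the Ricci tensor then gives
\[
\Ric^{g_0}+ng_0\leq\Ric^{g_f}+ng_f-\big((L-2n)(L+1)+o(1)\big)f\,g_f .
\]
Cut $\Psi_f$ off between $r_0$ and $\frac32r_0$. This changes $d\Psi_f^2$ only where $r\geq r_0$, and there by $O(r_0^{2n})=o(f)$. So for small $r_0$ we have $G_0>0$ on $\{r\leq2r_0\}$.

By Lemma~\ref{lohkamp}, $g_0$ extends to $M^+$ with $\Ric<-ng_0$ and with $g_0=g'$ near $Z$. Now append to the cut-off map a compactly supported map to $\R^{2d}$ which immerses $\{r\geq r_0/2\}$. If this is small enough, then $G_0$ stays positive. Finally the Bianchi identity gives $J_0\cdot d\Psi_0=-BG_0$, which is the last assertion.
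\end{proof}

The reference metric is $g_0$ for the rest of the Article.

\subsection{The cokernel and removal of the gauge term}\label{coker}
Let $\cF':W^2_\mu\to W^0_\mu$ be the linearisation of $\cF$ at $(g_0,\Psi_0)$, with data $(G_0,J_0)$. It differs from $\big(\frac12(\Delta_L+2n),\Delta\big)$ by first order terms whose coefficients decay like a power of $r$. So it is Fredholm.

Let $V$ be the sum of its range and the image of all smooth, compactly supported variations of $(G,J)$. This is closed and of finite codimension, and finitely many variations $(G_j,J_j)$ suffice to span it. Symmetries of the boundary can make $V$ a proper subspace, much as in \cite{Mon}.

\begin{lemma}\label{cokernel}
The annihilator of $V$ is $\cB^*\cK$, where $\cK$ is a finite dimensional space of vector fields. Each $\xi\in\cK$ satisfies
\[
T\xi=0,\qquad|\delta^*\xi|+|\nabla\delta^*\xi|=O(r^\mu),\qquad|\xi|+|\nabla\xi|=O(r^{-1}).
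\]
The function $r|\xi|$ has a continuous boundary value, which is not identically zero unless $\xi=0$.
\end{lemma}

\begin{proof}
An element $y$ of the annihilator solves the adjoint elliptic system. Repeated use of Section~\ref{spaces} shows that $y$ is smooth, and is $O(r^\mu)$ with all derivatives. Varying $J$ shows that its second component is tangential, say $-d\Psi_0(\xi)$. Varying $G$ shows that its first component is $B^*\xi$. So $y=\cB^*\xi$, and $\delta^*\xi$ decays as stated.

By Lemma~\ref{bianchi}, $\cB\cF'(h,\phi)=-TBh$. Testing with compactly supported $h$ gives $B^*T\xi=0$, so $T\xi$ is a Killing field.

Second derivatives of any vector field satisfy $\nabla^2\xi=\mathrm{Riem}*\xi+O(|\nabla\delta^*\xi|)$. Along the geodesic rays normal to a level set of $r$ near $\Sigma$, this gives
\[
\xi''=\xi^\perp+O(r)\,\xi+O(r^\mu).
\]
Integrating these equations gives $|\xi|+|\nabla\xi|=O(r^{-1})$, and uniform convergence of $r|\xi|$. It also shows that $\xi=O(r^{-1/2})$ if the limit vanishes identically.

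It follows that $T\xi=B\delta^*\xi+O(r^{2n})\xi$ tends to zero. A decaying Killing field vanishes when $\Ric<0$, so $T\xi=0$. Finally $T=-\frac12(\Delta_H+2n)$ is injective on $r^{-1/2}C^{2,\alpha}$, which gives the last assertion.
\end{proof}

Let $r_1>0$ be a small parameter. In the rest of this Section, a constant $C$ in an exponent depends only on $n$, and not on $L$. The constants implied by $O(\,\cdot\,)$ are independent of $r_1$.

Fix a smooth non-zero function $0\leq\vartheta\leq1$ of $r/r_1^2$, supported in $\{r_1^2<r<2r_1^2\}$. Let $\xi_j$ be a basis of $\cK$ which is orthonormal for the measure $\vartheta\,d\mathrm{vol}_{g_0}$. Put
\[
y_j:=\big(0,-\Theta(\vartheta\xi_j)\big),\qquad\text{so that}\quad\cB y_j=\vartheta\xi_j,\qquad\langle\cB^*\xi_i,y_j\rangle=\delta_{ij}.
\]
Here all operators refer to $(g_0,\Psi_0)$. The $y_j$ span a complement to $V$ and have norm $O(r_1^{-C})$. We shall solve our equations modulo the $y_j$. Because they lie so far out, their coefficients vanish whatever happens in the interior.

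\begin{lemma}\label{remove}
There is $C_0=C_0(n)\geq n+2$ such that the following holds for large $L$ and small $r_1$. Let $X$ be a manifold which, outside a compact set, is the end $\Omega:=\{r<r_1/4\}$ of $M^+$. On $X$ let $g$ and $\Phi$ be of class $W^{2,p}_{\rm loc}$, with $\Phi$ defined up to sign and constants, and let the external data vanish on $\Omega$. Suppose that
\begin{equation}\label{close}
\|(g-g_0,\Phi-\Psi_0)\|_{W^2_\mu(\Omega)}\leq r_1^{C_0}.
\end{equation}
Let $\omega\in W^{1,p}_{\rm loc}(X)\cap W^1_\mu(\Omega)$ satisfy $|\omega|\leq1$ and
\[
\cE(g,\Phi)+\cG\omega=\textstyle\sum_jc_jy_j .
\]
Then $\omega=0$ and all the $c_j$ vanish.
\end{lemma}

\begin{proof}
All operators now refer to $(g,\Phi)$. The first component of the equation says $\cE_1=-\delta^*\omega$. So Lemma~\ref{bianchi} gives
\[
\tfrac12(\Delta_H+2n)\omega+(\delta^*\omega)(\omega)=-\textstyle\sum_jc_j\cB y_j .
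\]
Pair this with $\omega$. The cubic term is $-\frac12\int|\omega|^2\dv\omega$, and is absorbed because $|\omega|\leq1$. For large $C_0$ we have $\|\cB y_j\|_{L^2}\leq2$. Hence
\begin{equation}\label{energy}
\|\omega\|_{L^2}=O(|c|).
\end{equation}

Let $\xi_i'$ be $\xi_i$ times a cutoff which equals $1$ for $r<r_1/8$ and is supported in $\Omega$. Since $W^0_{\mu-1}\subset L^2$, both $\cB^*\xi_i'$ and $\cE$ lie in $L^2(\Omega)$, and they depend continuously on $(g,\Phi)$. We claim that
\[
\langle\cB^*\xi_i',\cE\rangle=0 .
\]
If $(g,\Phi)=(g_0,\Psi_0)$ near infinity, then $\cE=O(r^L)$, and this follows from $\cB\cE=0$ by integration by parts. The general case follows by density. Therefore
\[
\textstyle\sum_jc_j\langle\xi_i',\cB y_j\rangle=\langle\cB^*\xi_i',\cG\omega\rangle=\langle T\xi_i',\omega\rangle .
\]
For the background, the matrix on the left is the identity and $T\xi_i'$ is supported where $r\sim r_1$. Since $\xi_i$ grows like $r^{-1}$ and is normalised where $r\sim r_1^2$, we have $\|T\xi_i'\|_{L^2}=O(r_1^{1+n/2})$. Passing to $(g,\Phi)$ and zero data changes both quantities by $O(r_1^{C_0-C}+r_1^{L-C})$. So $|c|=o(1)\|\omega\|_{L^2}$ as $r_1\to0$. With \eqref{energy}, this proves the Lemma.
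\end{proof}

\subsection{The exact solution}\label{exact}
Put $K:=\{r\geq r_1/2\}$ and $K':=\{r\geq r_1/4\}$.

\begin{theorem}\label{smooth}
There is $N=N(n)$ such that, for all small $r_1$, Problem~\ref{relaxed} has a smooth solution $(g_*,\Phi_*)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $\omega(g_*)=0$ and $\|g_*-g_0\|_{W^2_\mu}<r_1^{C_0}$, and \eqref{close} holds strictly.
\item[\rm(ii)] The map $\Phi_*$ immerses $K'$ and is orthogonal to a fixed unit vector $e_0$. The charge density $J_*:=\Delta\Phi_*$ is normal and is supported in $K$.
\item[\rm(iii)] There is a finite dimensional family $J_t=J_*+\sum t_jJ_j'$ of smooth functions supported in $K$ such that
\[
\cM(g,\Phi,t,c):=\cF(g,\Phi)-(0,\Pi J_t)-\textstyle\sum_jc_jy_j
\]
has a linearisation at $(g_*,\Phi_*,0,0)$ with a bounded right inverse on $W^0_\mu$. Here $\cF$ is formed with zero data.
\end{enumerate}
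\end{theorem}

\begin{proof}
Recall that a map is \emph{free} where its first and second partial derivatives are linearly independent. Choose a compactly supported map $\Xi$ which is free near the supports of the $G_j$. A Whitney embedding, followed by the Veronese map and cut off, will do. Let $\zeta=\zeta(r/r_1)$ be a cutoff supported in $K$ and equal to $1$ for $r\geq r_1$. Put $b:=r_1^L$, and consider the data
\[
G=\zeta^2\Big(G_0+\sum t_jG_j\Big)+b^2\big(d\zeta^2+d\Xi^2\big),\qquad J=\zeta^2J_0+\sum t_jJ_j .
\]

We solve $\cF(g,\Psi)=\sum c_jy_j$ for $(g,\Psi,t,c)$ in the ball of radius $r_1^{C_0}$ about $(g_0,\Psi_0,0,0)$. On this ball $\Psi$ immerses $K'$, and the second derivative of the equation is $O(r_1^{-C})$. At the centre the error is $O(r_1^{L-C})$. The derivative there differs by $O(r_1^{L-C})$ from the operator of Section~\ref{coker}, enlarged by the variables $t$ and $c$. That operator has a right inverse of norm $O(r_1^{-C})$. Now fix $L$ large in terms of $n$. For small $r_1$, the contraction principle gives a solution $(g_*,\Psi)$ at distance $O(r_1^{L-C})$ from the centre, and the derivative there is still onto. It is smooth by elliptic regularity. By Lemma~\ref{remove}, $c=0$, $\omega(g_*)=0$ and $\cE(g_*,\Psi)=0$.

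For small $r_1$ the tensor $G_0+\sum t_jG_j$ is a Riemannian metric. By Nash's theorem \cite{Nash}, near $K$ it is induced by a smooth map $W$ to a Euclidean space whose dimension depends only on $n$. Wrapping each coordinate axis isometrically around a small circle, we may assume that $|W|=b$. Then $W\cdot dW=0$, so
\[
F:=(\zeta W,\ b\,\Xi,\ 0)\qquad\text{satisfies}\qquad dF^2=G .
\]
Put $\Phi_*:=(\Psi,F)$, and let $e_0$ be the last basis vector. Then $\Ric+ng_*+d\Phi_*^2=0$, and $\Delta\Phi_*$ is supported in $K$. It is normal by the Bianchi identity. The number of components depends only on $n$. This proves (i) and (ii).

For (iii), let $(E,s_1,s_2)\in W^0_\mu$, where $s_1$ and $s_2$ correspond to $\Psi$ and $F$. Outside $K$, a variation of $F$ enters the linearisation only through its Laplacian in the last component. Since $\Delta$ is invertible, we may assume that $s_2$ is supported in $K$.

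By the surjectivity found above, $\big(E,\ s_1+\Theta_\Psi(s_2\cdot dF)\big)$ is the image of a variation of $(g,\Psi,t,c)$. Let $\dot G$ be the resulting variation of $G$. By freeness there is $\dot F$, supported with $\dot G$, such that $\dot F\cdot dF=0$ and $\dot F\cdot\nabla^2F=-\frac12\dot G$. Then $\dot G$ is the variation of $dF^2$.

Apply the linearisation of $\cM$ to these variations of $g$, $\Psi$, $F$ and $c$. The result has first component $E$, and agrees with $(E,s_1,s_2)$ outside $K$. By Lemma~\ref{bianchi} it also has the same image under $\cB$, since the two systems have the same operator $T$. So the difference is $(0,s)$, with $s$ normal and supported in $K$. This is produced by a variation of $J_*$. The linearisation in $(g,\Phi)$ is Fredholm, so finitely many smooth variations $J_j'$ suffice.
\end{proof}

\section{Replacing charge by topology}\label{gluing}

Fix a solution from Theorem~\ref{smooth}. From now on the external data are zero. We describe the glued fields in Section~\ref{ansatz}, estimate the errors in Section~\ref{errors}, and complete the proof of Theorem~\ref{BIG} in Section~\ref{fixed}.

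\subsection{The ansatz}\label{ansatz}
Take a maximal $10\eps$-separated set for $g_*$, and keep those of its Voronoi cells $Q$ which meet $K$. In each, choose two points $o^\pm$ whose balls of radius $2\eps$ are disjoint and lie in $Q$. A neck will be placed at each of these points $o$. The unknowns are as follows:
\begin{itemize}
\item $v=(g-g_*,\Phi^\circ-\Phi_*,t,c)$, of norm at most $\beta$, with the fields measured in $W^2_\mu$;
\item a function $\phi^\sharp$ supported in $K'$, with $\|\phi^\sharp\|_{W^{2,p}}\leq\Lambda$ and $\|\phi^\sharp\|_{C^1}\leq\beta^2$;
\item for each $o$, a pair $(u_o,w_o)\in\cX\oplus\R^d$, with $\|u_o\|\leq\Lambda\beta$ and $|w_o|\leq\eps^{\alpha/2}$.
\end{itemize}
We put $\Phi:=\Phi^\circ+\phi^\sharp$. We shall choose $\Lambda$ large, then $\beta$ small, then $\eps$ small. Constants $C$ may depend on $\Lambda$, but not on $\beta$, $\eps$ or the unknowns.

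Near $o$ choose coordinates $x$ in which $g_{ij}(o)=\delta_{ij}$ and $\partial g_{ij}(o)=0$. We obtain them from normal coordinates for $g_*$ by a quadratic change which depends continuously on the $1$-jet of $g$ at $o$. In these coordinates let $D:=d\Phi(o)$, and let $\varpi$ be the value of $\omega(g)$ at $o$. Thus $\varpi=O(\beta)$.

The charge $q\in\R^N$ of the neck at $o=o^\pm$ is defined by
\begin{equation}\label{charge}
\Pi q=\vol_g(Q)\,\Pi\big(\tfrac12J_t(o)\pm e_0\big),\qquad q\cdot D=|q|\,w_o .
\end{equation}
These equations determine $q$, since $w_o$ is small. The terms $\pm e_0$ ensure that $|q|$ is comparable to $\eps^d$. Put $e:=q/|q|$, and define the size $a$ of the neck by $c_0a^m=|q|/(m\vol S^n)$. Then
\begin{equation}\label{size}
a^m\sim\eps^d,\qquad(a/\eps)^m\sim\eps^2 .
\end{equation}
With $z=x/a$, the leading term of $e(\chi-\chi_\infty)$ is $q\,\Gamma(x)$, where $\Gamma$ is the fundamental solution of $\Delta_0$.

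Remove each ball $\{|x|<a\}$, and identify antipodal points of its boundary. Using the smooth structure of $\cN$ there, we obtain $M_k$. Let $\eta=\eta(|x|/\eps)$ be a cutoff which equals $1$ near $\{|x|\leq\eps/2\}$ and is supported in $\{|x|<\eps\}$. Write $u_o=(h,\phi)$. On $\{a\leq|x|\leq\eps\}$ set
\begin{align*}
\hat g_{ij}&=\delta_{ij}+\kappa\,(g_{ij}-\delta_{ij})+\eta\,\big((g_\cN)_{ij}-\delta_{ij}+a\,h_{ij}\big),\\
\hat\Phi&=\Phi(o)+\kappa\,\big(\Phi-\Phi(o)\big)+\eta\,\Big(e(\chi-\chi_\infty)+aD(\hat z-\kappa z)+a\big(\phi-\phi(\infty)\big)\Big),\\
\hat\omega&=\kappa\,\omega(g)-\eta\,a\,B_{g_\cN}h .
\end{align*}
Here $\kappa$ and the fields on $\cN$ are evaluated at $z$. The components of $g_\cN$ and $h$ refer to $z$, and those of $g$ and $\hat g$ refer to $x$. Elsewhere we put $(\hat g,\hat\Phi,\hat\omega)=(g,\Phi,\omega(g))$.

Near $|x|=a$, the function $\hat\Phi$ is a constant plus an odd function. So $d\hat\Phi$ is globally defined, with values in the flat line bundle $\mathcal O$ which is non-trivial exactly over the necks. Also $|\hat\omega|_{\hat g}\leq C\beta$. We write
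\[
\hat\cF:=\cE(\hat g,\hat\Phi)+\cG\hat\omega .
\]

\subsection{Error estimates}\label{errors}
By \emph{neck units} we mean the coordinates $z$, with all metrics divided by $a^2$.

\begin{lemma}\label{error}
{\rm(i)} On $\{|x|\leq\eps/2\}$, in neck units,
\[
\hat\cF=\kappa\,\cF(g,\Phi)+a\Big(\cL_e\big(u_o+(0,(w_o\cdot\hat z)e)\big)+\cG(\kappa\varpi)+S_o\Big),
\]
where $\cG$ refers to the neck. Extended by zero, $S_o$ satisfies $\|S_o\|_{\cY}\leq C\eps^\alpha$.

{\rm(ii)} On the union of the annuli $\{\eps/2<|x|<\eps\}$,
\[
\hat\cF=\cF(g,\Phi)-\Big(0,\sum_oq_o\vartheta_o\Big)+S,\qquad\|S\|_{L^p}\leq C\eps .
\]
Here $\vartheta_o$ is supported in the annulus about $o$, with $|\vartheta_o|\leq C\eps^{-d}$ and $\int\vartheta_o\,dx=1$.
\end{lemma}

\begin{proof}
(i) Put $\gamma_{ij}(z)=g_{ij}(az)-\delta_{ij}$ and $\psi(z)=\Phi(az)-\Phi(o)-aDz$. By Morrey's inequality, in neck units,
\[
[\gamma]_{2,\rho}+[\psi]_{2,\rho}+\rho\,[\omega(g)-a\varpi]_{1,\rho}\leq C(a\rho)^{1+\alpha}.
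\]
For $\rho\leq3$ the glued fields differ from the neck by $a\big(u_o+(0,D\hat z)\big)$, a constant, and terms of order $a^{1+\alpha}$. Since $\Delta\hat z=0$ and $e\cdot D=w_o$, we have
\[
\cL_e(0,D\hat z)=\cL_e\big(0,(w_o\cdot\hat z)e\big).
\]
So there the assertion is Taylor's formula.

For $\rho\geq3$ the glued fields are the outer fields plus neck terms. By \eqref{asym}, the neck terms have size $O(\rho^{-m}+a\rho^{-\nu})$ in $[\,\cdot\,]_{2,\rho}$. Expand $\hat\cF-\cF(g,\Phi)$. Every term contains a neck term as a factor. The terms involving only $g_\cN$ and $\chi$ cancel, because the neck is a solution. The terms linear in $au_o$, $aD$ and $a\varpi$ give the displayed expression.

Each remaining term is of one of three kinds. It contains $\gamma$, $\psi$ or $\omega(g)-a\varpi$; or it is at least quadratic in $au_o$, $aD$ and $a\varpi$; or it comes from $ng$, which carries a factor $a^2$. Apart from $ng$, the equations are quasilinear and scale like two derivatives. So the three kinds are bounded in $[\,\cdot\,]_{0,\rho}$, respectively, by
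\[
C(a\rho)^{1+\alpha}\rho^{-m-2},\qquad C\,a^2\rho^{-\nu-1},\qquad C\,a^2\big(\rho^{-2m}+a\rho^{-\nu}\big).
\]
Since $a\rho\leq\eps$ and $m=\nu+1$, each is at most $Ca\,\eps^\alpha\rho^{-\nu-2}$.

(ii) Here $\rho\sim\eps/a$. So \eqref{size} gives $\rho^{-m}\sim\eps^2$ and $a\rho^{-\nu}\sim\eps^3$. Thus, in the scale-invariant $W^{2,p}$ norm of the annulus,
\[
\hat g-g=O(\eps^3),\qquad\hat\Phi-\Phi=q\,\eta\Gamma+O(\eps^3),\qquad q\,\eta\Gamma=O(\eps^2).
\]
Similarly $\hat\omega-\omega(g)=O(\eps^2)$ in the scale-invariant $W^{1,p}$ norm. It follows that $\hat\cF-\cF(g,\Phi)$ is $\big(0,q\Delta_0(\eta\Gamma)\big)$, plus terms with $L^p$ mean $O(\eps)$, plus $O(\eps^3)$ times second derivatives of $(g,\Phi)$. Take $\vartheta_o=-\Delta_0(\eta\Gamma)$ on the annulus. Its integral is $1$ by the divergence theorem. The annuli are disjoint and lie in $K'$, so the bound on $S$ follows.
\end{proof}

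\subsection{Proof of Theorem~\ref{BIG}}\label{fixed}
We define a map on the set of unknowns, in three parts.

\emph{The necks.} Replace $(u_o,w_o)$ by $-\cR_e\big(\cG(\kappa\varpi)+S_o\big)$. The new $u_o$ has norm at most $C_1\beta+C\eps^\alpha$, with $C_1$ independent of $\Lambda$. By Proposition~\ref{linear}(ii), the term $\cG(\kappa\varpi)$ does not contribute to $w_o$. So the new $w_o$ is $O(\eps^\alpha)$. Both bounds are preserved if $\Lambda>C_1$ and $\eps$ is small.

\emph{The fluctuation of the charge.} Let $\phi^\flat$ solve
\begin{equation}\label{flat}
\Delta_g\phi^\flat=\sum_oq_o\vartheta_o-\Pi_\Phi J_t\quad\text{on }K',\qquad\phi^\flat|_{\partial K'}=0 .
\end{equation}
Replace $\phi^\sharp$ by $\zeta'\phi^\flat$, where $\zeta'$ is a fixed cutoff supported inside $K'$ and equal to $1$ for $r\geq r_1/3$. The right hand side of \eqref{flat} is bounded in $L^\infty$, independently of $\Lambda$. So the $W^{2,p}$ bound is preserved if $\Lambda$ is large.

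The projections $\Pi_\Phi$ are uniformly H\"older continuous, and $w_o\to0$. So by \eqref{charge} the integral of the right hand side over each cell is $o(\eps^d)$, the terms $\pm e_0$ cancelling to leading order. Thus the right hand side tends weakly to zero as $\eps\to0$. Along any sequence of unknowns with $\eps\to0$, a subsequence of $(g,\phi^\flat)$ converges in $C^1(K')$. The limit of $\phi^\flat$ is harmonic with zero boundary values, so it vanishes. Hence $\|\phi^\flat\|_{C^1}\to0$, uniformly in the unknowns, and the $C^1$ bound is preserved for small $\eps$.

\emph{The outer fields.} Extend $S$ by zero, and define $Y$ by
\begin{equation}\label{outer}
\cF(g,\Phi^\circ+\zeta'\phi^\flat)-\Big(0,\sum_oq_o\vartheta_o\Big)+S-\sum_jc_jy_j=\cM(v)+Y .
\end{equation}
By \eqref{flat}, $Y$ contains no second derivatives of $\phi^\flat$. It consists of $S$, of $\big(0,(\Pi_{\Phi^\circ}-\Pi_\Phi)J_t\big)$, and of terms bounded by $C\|\phi^\flat\|_{C^1}$. So it is supported in $K'$, and $\|Y\|_{W^0_\mu}\leq C\beta^2$ for small $\eps$. Let $\cR$ be the right inverse from Theorem~\ref{smooth}(iii). Replace $v$ by
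\[
-\cR\big(\cM(v)-\cM'(0)v+Y\big).
\]
Since $\cM(0)=0$, this has norm at most $C\beta^2$. That is at most $\beta$ when $\beta$ is small.

For fixed $\eps$, the set of unknowns is convex. It is compact and metrisable for local weak $W^{2,p}$ convergence of the fields, together with convergence of the finitely many parameters. In this topology the fields converge locally in $C^1$, so the coordinates, charges and sizes of the necks converge. All the expressions above are affine in second derivatives, and so converge weakly in $L^p$. With Remark~\ref{flavours}, this shows that the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

At a fixed point both sides of \eqref{outer} vanish. In particular $\cF(g,\Phi)=0$ on each ball $\{|x|\leq\eps/2\}$, so $\hat\cF=0$ there by Lemma~\ref{error}(i). Elsewhere we use \eqref{outer} and Lemma~\ref{error}(ii). Altogether,
\[
\cE(\hat g,\hat\Phi)+\cG\hat\omega=\textstyle\sum_jc_jy_j\quad\text{on }M_k^+ .
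\]
For small $\beta$ we have $|\hat\omega|\leq1$, and \eqref{close} holds. Lemma~\ref{remove} gives $\hat\omega=0$ and $c=0$. So $(\hat g,\hat\Phi)$ solves \eqref{dual}.

The solution is smooth in harmonic coordinates \cite{DK}. Near infinity it solves the uniformly elliptic system $\cF=0$. So there $\hat g-g_0$ and $\hat\Phi$ are $O(r^\mu)$ with all derivatives. Since $\mu>2$, the metric $r^2\hat g$ is $C^2$ up to the boundary, and its conformal infinity is $c_\Sigma$.

Put $H^I:=*\,d\hat\Phi^I$. These forms solve \eqref{system} and are $O(r^\mu)$, so they are square integrable. They take values in the product of $\mathcal O$ and the orientation bundle of $M_k$. For $d$ even the orientation bundle is $\mathcal O$, and the product is trivial. For $d$ odd the orientation bundle is trivial.

Finally, outside the balls $\{|x|<\rho_0a\}$ we have
\[
|\hat g-g_0|\leq C(\beta+\rho_0^{-2m})+O(r_1^{C_0}).
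\]
For fixed $\rho_0$ these balls have total volume $O\big((a/\eps)^d\big)$, which tends to zero with $\eps$. Since $g_0=g'$ near $Z$, this proves the last assertion of the Theorem.\qed

\begin{remark}
Taking $M=\Sigma\times[0,1]$, we see that any two conformal classes on a closed, connected, oriented $n$-manifold are joined by a connected solution without sources. So the symmetric wormholes of \cite{GuS} have counterparts for arbitrary boundary data, in contrast to the vacuum theorem of \cite{WY}.
\end{remark}

\appendix

\section{Extending upper Ricci bounds}

We used the following form of Lohkamp's flexibility theorem \cite{Loh1,Loh2}. For convenience we deduce it from his basic local result \cite{Loh1}: \emph{for $d\geq3$ there is a smooth metric $\delta+\gamma$ on $\R^d$ which has $\Ric<0$ on the open unit ball and is Euclidean outside it.}

\begin{lemma}\label{lohkamp}
Let $g$ be a metric on a $d$-manifold with $\Ric<-ng$ outside a compact set. Then $g$ can be changed, within any neighbourhood of that set, so that $\Ric<-ng$ everywhere.
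\end{lemma}

\begin{proof}
Let $0\leq\zeta\leq1$ be a cutoff supported in a chart, with coordinates $x$. We shall change $g$ near the support of $\zeta$ so that $\Ric+ng$ becomes negative where $\zeta=1$, and increases by an arbitrarily small amount elsewhere. Finitely many such steps prove the Lemma.

Let $U$ be a small ball about the origin of $\R^d/\mathbb Z^d$. Choose a function $f$ on this torus with all its critical points in $U$, and put $F=e^{\lambda f}$, where $f>0$ and $\lambda$ is large. Outside $U$ the tensor $P:=(d-2)\partial^2F+(\tr_g\partial^2F)g$ is as positive as we wish, for all the values taken by $g$ on the support of $\zeta$. The metrics
\[
g_1=\exp\big(2\eps^2\zeta(x)F(x/\eps)\big)\,g
\]
are bounded in $C^2$, and $\Ric^{g_1}=\Ric^g-\zeta P+O(\eps)$. So $g_1$ has the required properties outside the translates of $\eps U$.

About the centre of each translate which meets the support of $\zeta$, take normal coordinates $y$ for $g$. Add $\gamma_{ij}(y/b\eps)$ to the components of $g_1$. We choose $b$, and then $U$, so small that the balls $\{|y|<b\eps\}$ are disjoint and each translate lies in $\{|y|<b\eps/2\}$. On these balls $g_1-\delta=O(\eps^2)$ and $\partial g_1=O(\eps)$. So $\Ric+ng$ changes by
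\[
(b\eps)^{-2}\Ric^{\delta+\gamma}+O\big(|\gamma|+|\partial\gamma|+|\partial^2\gamma|\big).
\]
The second term tends to zero at the boundary of the unit ball, and the first is negative inside it. So as $\eps\to0$ the sum is at most $o(1)$ everywhere, and it tends to $-\infty$ on $\{|y|\leq b\eps/2\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M.~T.~Anderson, \emph{Einstein metrics with prescribed conformal infinity on 4-manifolds}, Geom. Funct. Anal. \textbf{18} (2008).

\bibitem{Bar} R.~Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986).

\bibitem{Biq} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{Bur} G.~A.~Burnett, \emph{The high-frequency limit in general relativity}, J. Math. Phys. \textbf{30} (1989).

\bibitem{CG} S.-Y.~A.~Chang and Y.~Ge, \emph{On the problem of filling by a Poincar\'e--Einstein metric in dimension 4}, arXiv:2509.18430.

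\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997.

\bibitem{Col} S.~Coleman, \emph{Black holes as red herrings: topological fluctuations and the loss of quantum coherence}, Nucl. Phys. B \textbf{307} (1988).

\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).

\bibitem{FG} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric}, Annals of Mathematics Studies \textbf{178}, Princeton, 2012.

\bibitem{Fer} J.~Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996).

\bibitem{GS} S.~B.~Giddings and A.~Strominger, \emph{Axion-induced topology change in quantum gravity and string theory}, Nucl. Phys. B \textbf{306} (1988).

\bibitem{GLW} A.~R.~Gover, E.~Latini and A.~Waldron, \emph{Poincar\'e--Einstein holography for forms via conformal geometry in the bulk}, Mem. Amer. Math. Soc. \textbf{235} (2015).

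\bibitem{GL} C.~R.~Graham and J.~M.~Lee, \emph{Einstein metrics with prescribed conformal infinity on the ball}, Adv. Math. \textbf{87} (1991).

\bibitem{GH} M.~J.~Gursky and Q.~Han, \emph{Non-existence of Poincar\'e--Einstein manifolds with prescribed conformal infinity}, Geom. Funct. Anal. \textbf{27} (2017).

\bibitem{GSz} M.~J.~Gursky and G.~Sz\'ekelyhidi, \emph{A local existence result for Poincar\'e--Einstein metrics}, arXiv:1712.04017.

\bibitem{GuS} M.~Gutperle and W.~Sabra, \emph{Instantons and wormholes in Minkowski and (A)dS spaces}, Nucl. Phys. B \textbf{647} (2002).

\bibitem{HM} T.~Hertog, S.~Maenaut, B.~Missoni, R.~Tielemans and T.~Van Riet, \emph{Stability of axion-saxion wormholes}, arXiv:2405.02072.

\bibitem{Lee} J.~M.~Lee, \emph{Fredholm operators and Einstein metrics on conformally compact manifolds}, Mem. Amer. Math. Soc. \textbf{183} (2006).

\bibitem{LSS} G.~J.~Loges, G.~Shiu and N.~Sudhir, \emph{Complex saddles and Euclidean wormholes in the Lorentzian path integral}, arXiv:2203.01956.

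\bibitem{LSV} G.~J.~Loges, G.~Shiu and T.~Van Riet, \emph{A 10d construction of Euclidean axion wormholes in flat and AdS space}, arXiv:2302.03688.

\bibitem{Loh1} J.~Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. \textbf{140} (1994).

\bibitem{Loh2} J.~Lohkamp, \emph{Curvature h-principles}, Ann. of Math. \textbf{142} (1995).

\bibitem{Lor} J.~Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

\bibitem{MM} D.~Marolf and B.~Missoni, \emph{Euclidean wormholes stability analysis revisited}, arXiv:2505.21118.

\bibitem{MWYZ} L.~Mazurowski, T.~Wang, X.~Yao and X.~Zhou, \emph{A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{Mon} V.~Moncrief, \emph{Spacetime symmetries and linearization stability of the Einstein equations I}, J. Math. Phys. \textbf{16} (1975).

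\bibitem{Nash} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. \textbf{63} (1956).

\bibitem{Tau} C.~H.~Taubes, \emph{The existence of anti-self-dual conformal structures}, J. Differential Geom. \textbf{36} (1992).

\bibitem{WY} E.~Witten and S.-T.~Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. \textbf{3} (1999).

\end{thebibliography}

\end{document}
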